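\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\indk{\ind^K}

\newcommand{\CM}{{\mathcal M}}
\newcommand{\tp}{\operatorname{tp}}

\title{Existence in NSOP$_1$ theories, without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim, Kim and Lee that, in an NSOP$_1$ theory, no type Kim-forks over its own domain.
\end{abstract}

\maketitle

Kaplan and Ramsey \cite{KR20} developed Kim-independence over models of NSOP$_1$ theories. Their theory was carried over to arbitrary sets in \cite{DKR22},\cite{CKR23} under the existence axiom, which says that no type forks over its domain. Mutchnik \cite{Mut24} showed that this axiom can fail in an NSOP$_1$ theory. Nevertheless B.~Kim, J.~Kim and H.~Lee \cite[Theorem 3.2]{KKL} proved that its analogue for Kim-forking holds in every NSOP$_1$ theory. (For Kim-forking defined by \emph{invariant} Morley sequences, an unpublished result of Hanson gives existence in all theories; see \cite[Remark 3.3(2)]{KKL}. This does not imply their theorem, since a Morley sequence need not come from an invariant type.)

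The proof in \cite{KKL}, the only one known to us, builds a transfinite chain of s-indiscernible trees using the modeling theorem of \cite{KKS14}, extracts a strongly indiscernible array from it, and then moves the array over a model. In this note we prove the same theorem by one recursion, each step of which uses only extension, Ramsey's theorem and compactness. We fix the model first, and we ask each row of our array to be indiscernible only over the \emph{later} rows. No trees or mutually indiscernible sequences are then needed. The final contradiction is reached as in \cite{KKL}, from the same two facts about NSOP$_1$ theories.

Definitions and quoted facts are in \S\ref{intro}. The one lemma on indiscernibles that we need is in \S\ref{prelim}, and the theorem is proved in \S\ref{mainthm}. In \S\ref{discussion} we compare the two proofs and note a consequence of the argument.

\section{Introduction}\label{intro}

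Let $T$ be a complete theory with monster model $\CM$. Sets, tuples and models are small and lie in $\CM$. We write $a\ind_AB$ when $\tp(a/AB)$ does not fork over $A$, and we omit $A$ when it is empty. Besides invariance, monotonicity and finite character, we use two properties of forking that hold in every theory (see \cite{Kim14}).
\begin{itemize}
\item (Extension) If $a\ind_AC$ and $C\subseteq B$, then $a'\ind_AB$ for some $a'\equiv_{AC}a$.
\item (Base monotonicity) If $a\ind_ABC$, then $a\ind_{AB}C$.
\end{itemize}

Our definitions are those of \cite{DKR22},\cite{KKL}.

\begin{definition}
\begin{enumerate}
\item A sequence $(c_j\mid j<\gamma)$ is \emph{$A$-independent} if $c_j\ind_Ac_{<j}$ for all $j$. An infinite $A$-independent, $A$-indiscernible sequence is \emph{$A$-Morley}.
\item A formula $\varphi(x,c_0)$ \emph{Kim-divides} over $A$ if $\{\varphi(x,c_j)\mid j<\omega\}$ is inconsistent for some $A$-Morley sequence $(c_j\mid j<\omega)$. A formula or type \emph{Kim-forks} over $A$ if it implies a finite disjunction of formulas that Kim-divide over $A$.
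\item We write $a\indk_AB$ when $\tp(a/AB)$ does not Kim-fork over $A$. An $A$-indiscernible sequence $(a_j\mid j<\omega)$ is \emph{$\indk$-Morley} over $A$ if $a_j\indk_Aa_{<j}$ for all $j$.
\end{enumerate}
\end{definition}

The next fact is the usual consequence of the Erd\H{o}s--Rado theorem; see \cite{Kim14}.

\begin{fact}\label{er}
For each $\kappa\geq|T|$ there is a cardinal $\lambda(\kappa)$ with the following property. Let $|A|\leq\kappa$, and let $(c_j\mid j<\lambda(\kappa))$ be a sequence of tuples of a common length $\leq\kappa$. Then there is an $A$-indiscernible sequence $(c'_m\mid m<\omega)$ such that, for each $m$, we have $c'_0\dots c'_m\equiv_Ac_{j_0}\dots c_{j_m}$ for some $j_0<\dots<j_m$.
\end{fact}

We say that $(c'_m\mid m<\omega)$ is \emph{extracted} from the given sequence over $A$. If the given sequence is $A$-independent, then the extracted one is $A$-Morley.

The hypothesis NSOP$_1$ is preserved by naming parameters. It enters our proof only through the following two results.

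\begin{fact}[{\cite{CR16}, \cite[Proposition 2.4]{KR20}}]\label{criterion}
Let $T$ be NSOP$_1$, and let $(d_me_m\mid m<\omega)$ be an indiscernible sequence with $d_m\equiv_{d_{>m}e_{>m}}e_m$ for all $m$. If $\{\varphi(x,d_m)\mid m<\omega\}$ is consistent, then so is $\{\varphi(x,e_m)\mid m<\omega\}$.
\end{fact}

This is usually stated with $<m$ in place of $>m$. To pass between the two forms, extend the sequence to one indexed by $\mathbb Z$ and reverse it.

\begin{fact}[{Kim's lemma over models, \cite[Theorem 7.7]{KR20}}]\label{kimlemma}
Let $T$ be NSOP$_1$ and let $M$ be a model. If $\varphi(x,e_0)$ Kim-divides over $M$, then $\{\varphi(x,e_m)\mid m<\omega\}$ is inconsistent for every $M$-Morley sequence $(e_m\mid m<\omega)$ beginning with $e_0$.
\end{fact}

\section{Preliminaries}\label{prelim}

In this section $T$ is arbitrary. A \emph{row} is an infinite sequence of tuples, indexed by an ordinal.

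\begin{definition}
A sequence of rows $R=(R_\beta\mid\beta<\alpha)$ is \emph{layered over $C$} if each $R_\beta$ is indiscernible over $CR_{>\beta}$.
\end{definition}

This property has finite character, and it is kept when we delete rows or shrink $C$. The following lemma lets us enlarge $C$. For one row it is standard, and treating finitely many rows in turn is familiar from the extraction of mutually indiscernible sequences (compare \cite[\S1]{Che14}). Part (2) plays the role that \cite[Remark 2.8(3)]{KKL} plays for trees.

\begin{lemma}\label{layer}
Let $R$ be layered over $C$, let $B\supseteq CR$, and let $b$ be a tuple.
\begin{enumerate}
\item There is $b'\equiv_Cb$ such that $R$ is layered over $Cb'$.
\item If $b\ind C$, then $b'$ can be chosen so that also $b'\ind B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (2). For (1), omit every reference to forking.

The requirements on $b'$ form a partial type over $B$ in a variable $y$. It consists of $\tp(b/C)$, the negations of all formulas over $B$ that fork over $\emptyset$, and the formulas
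\[
\delta(y,\bar u)\leftrightarrow\delta(y,\bar v),
\]
where, for some $\beta$, the formula $\delta$ is over $CR_{>\beta}$ and $\bar u,\bar v$ are increasing tuples from $R_\beta$. Each formula of the last kind involves finitely many rows. So by compactness we may assume that $R$ has finitely many rows. We induct on their number, for all $C,B,b$ at once. With no rows, the statement is extension. Otherwise let $I$ be the last row, so that $I$ is $C$-indiscernible and the other rows are layered over $CI$.

We first find $b_1\equiv_Cb$ such that $b_1\ind CI$ and $I$ is $Cb_1$-indiscernible. As above, these requirements form a partial type over $CI$. Take a finite part of it. Its parameters lie in $C\bar u$ for some finite increasing tuple $\bar u$ from $I$, and its indiscernibility conditions concern a finite set $\Delta$ of formulas over $C$. By extension we may assume $b\ind CI$. By Ramsey's theorem, $I$ contains an increasing tuple $\bar v$, of the same length as $\bar u$, which is $\Delta$-indiscernible over $b$. Let $\sigma$ be an automorphism over $C$ with $\sigma(\bar v)=\bar u$. Then $\sigma(b)\equiv_Cb$, $\sigma(b)\ind C\bar u$, and $\bar u$ is $\Delta$-indiscernible over $\sigma(b)$. Thus $\sigma(b)$ realizes the finite part, and $b_1$ exists by compactness.

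Now apply the induction hypothesis to the other rows, with $CI$ and $b_1$ in place of $C$ and $b$. We get $b'\equiv_{CI}b_1$ such that $b'\ind B$ and the other rows are layered over $CIb'$. Since $b'\equiv_{CI}b_1$, the row $I$ is $Cb'$-indiscernible. Hence $R$ is layered over $Cb'$.
\end{proof}

\section{Existence and the main theorem}\label{mainthm}

Suppose that some $p\in S(A)$ Kim-forks over $A$. After naming the elements of $A$, we are in the following situation.

\medskip

{\bf Standing assumption.} A type $p\in S(\emptyset)$ implies $\bigvee_{i\leq n}\varphi_i(x,b_i)$. For each $i\leq n$, the formula $\varphi_i$ is inconsistent along a Morley sequence $I_i$ over $\emptyset$ which begins with $b_i$.

\medskip

Fix a realization $a$ of $p$ and any model $M$. Since $p$ has no parameters,
\begin{equation}\label{cover}
\text{if } b'_0\dots b'_n\equiv b_0\dots b_n, \text{ then } \models\varphi_i(a,b'_i) \text{ for some } i\leq n.
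\end{equation}
Let $\lambda=\lambda(\kappa)$ be as in Fact \ref{er}, where $\kappa$ bounds $|T|$, $|M|$ and the lengths of the $b_i$. By compactness we may stretch each $I_i$ to a Morley sequence $(b_i^j\mid j<\lambda)$, with $b_i^0=b_i$.

\begin{lemma}\label{array}
There are rows $R_\alpha=(c_{\alpha,j}\mid j<\lambda)$ for $\alpha<\lambda$, and a function $f:\lambda\to n+1$, such that:
\begin{enumerate}
\item $R_\alpha\equiv I_{f(\alpha)}$ and $\models\varphi_{f(\alpha)}(a,c_{\alpha,0})$;
\item $c_{\alpha,j}\ind MR_{<\alpha}c_{\alpha,<j}$ whenever $j>0$;
\item $(R_\alpha\mid\alpha<\lambda)$ is layered over $\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $R_{<\alpha}$ has been constructed and is layered over $\emptyset$. By Lemma \ref{layer}(1), $R_{<\alpha}$ is layered over some $b'_0\dots b'_n\equiv b_0\dots b_n$. By \eqref{cover}, choose $i$ with $\models\varphi_i(a,b'_i)$, and put $f(\alpha):=i$ and $c_{\alpha,0}:=b'_i$.

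We choose the other terms of $R_\alpha$ one at a time. Let $j>0$, and suppose that $c_{\alpha,<j}\equiv b_i^{<j}$ and that $R_{<\alpha}$ is layered over $c_{\alpha,<j}$. Take $b$ with $c_{\alpha,<j}\,b\equiv b_i^{\leq j}$. As $I_i$ is Morley, $b\ind c_{\alpha,<j}$. Apply Lemma \ref{layer}(2) with
\[
C=c_{\alpha,<j},\qquad B=MR_{<\alpha}c_{\alpha,<j},
\]
and let $c_{\alpha,j}$ be the resulting tuple. Then (2) holds, $c_{\alpha,\leq j}\equiv b_i^{\leq j}$, and $R_{<\alpha}$ is layered over $c_{\alpha,\leq j}$.

The completed row satisfies $R_\alpha\equiv I_i$, so it is indiscernible, and $R_{<\alpha}$ is layered over it. Hence $R_{\leq\alpha}$ is layered over $\emptyset$. At limit values of $j$ and of $\alpha$, the inductive hypotheses hold by finite character.
\end{proof}

\begin{theorem}[{Kim, Kim and Lee \cite{KKL}}]\label{main}
Let $T$ be NSOP$_1$ and let $A$ be any set. Then no $p\in S(A)$ Kim-forks over $A$. Equivalently, every $p\in S(A)$ has an $\indk$-Morley sequence over $A$.
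\end{theorem}

\begin{proof}
Suppose that the first assertion fails. Then we may make the standing assumption and take the rows given by Lemma \ref{array}. Keeping $\lambda$ many of them, we may assume that $f$ has a constant value $i$. Write $\varphi:=\varphi_i$.

Fix $\alpha<\lambda$. By Lemma \ref{array}(2) and base monotonicity, $(c_{\alpha,j}\mid 0<j<\lambda)$ is $M$-independent. A sequence extracted from it over $M$ is therefore $M$-Morley, and $\varphi$ is inconsistent along that sequence because $R_\alpha\equiv I_i$. Its first term has the same type over $M$ as some $c_{\alpha,j}$ with $j>0$. Call this tuple $e_\alpha$, and put $d_\alpha:=c_{\alpha,0}$. For all $\alpha<\lambda$ we now have:
\begin{enumerate}
\item[(a)] $\varphi(x,e_\alpha)$ Kim-divides over $M$, by the choice of $e_\alpha$;
\item[(b)] $e_\alpha\ind_Me_{<\alpha}$, by Lemma \ref{array}(2) and base monotonicity;
\item[(c)] $\models\varphi(a,d_\alpha)$, by Lemma \ref{array}(1);
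\item[(d)] $d_\alpha\equiv_{d_{>\alpha}e_{>\alpha}}e_\alpha$, by Lemma \ref{array}(3).
\end{enumerate}

Extract $(d'_me'_m\mid m<\omega)$ from $(d_\alpha e_\alpha\mid\alpha<\lambda)$ over $M$. By (c), the set $\{\varphi(x,d'_m)\mid m<\omega\}$ is consistent, and by (d), $d'_m\equiv_{d'_{>m}e'_{>m}}e'_m$ for all $m$. So $\{\varphi(x,e'_m)\mid m<\omega\}$ is consistent, by Fact \ref{criterion}. But $\varphi(x,e'_0)$ Kim-divides over $M$ by (a), and $(e'_m\mid m<\omega)$ is $M$-Morley by (b). This contradicts Fact \ref{kimlemma}, and the first assertion is proved.

The equivalence is the usual one. If $p\in S(A)$ has an $\indk$-Morley sequence, its first term shows that $p$ does not Kim-fork over $A$. Conversely, suppose that $p$ does not Kim-fork over $A$. The formulas that Kim-fork over $A$ are closed under finite disjunctions, so by compactness, for every $B$ there is $a'\models p$ with $a'\indk_AB$. Choose a sufficiently long sequence of realizations $a_j$ of $p$ with $a_j\indk_Aa_{<j}$. Any sequence extracted from it over $A$ is $\indk$-Morley.
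\end{proof}

\section{Discussion}\label{discussion}

Two ideas above come from \cite[\S3]{KKL}. One is to begin each row with a parameter taken from a fresh copy of the disjunction. The other is to transfer consistency from these first terms to independent terms by Fact \ref{criterion}, so as to contradict Fact \ref{kimlemma}.

The saving lies in the construction between these two steps. In \cite{KKL} the model is introduced last, and strong indiscernibility is used to move the array over it \cite[Lemma 2.1]{KKL}. That indiscernibility is supplied by the trees of \cite[Lemmas 2.9 and 3.1]{KKL}. Here no row has to be indiscernible over $M$ or over an earlier row. So $M$ can be placed in the set $B$ of Lemma \ref{layer} from the start, and the rows can be treated from the last to the first without disturbing one another.

The argument also gives a statement about formulas.

\begin{remark}
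Let $T$ be NSOP$_1$, and suppose that $\theta(x,b)$ Kim-forks over a set $A$. Then $\theta(x,b)$ \emph{quasi-divides} over $A$, that is, finitely many of its $A$-conjugates are jointly inconsistent. Indeed, name $A$, and let $\theta(x,b)$ imply $\bigvee_{i\leq n}\varphi_i(x,b_i)$, where each disjunct Kim-divides. If $\theta(x,b)$ does not quasi-divide, then some global type $r$ contains all its conjugates. Now \eqref{cover} holds with $\varphi_i(x,b'_i)\in r$ in place of $\models\varphi_i(a,b'_i)$, and the proof in \S\ref{mainthm} goes through with the same replacement.

Over models, and for invariant Morley sequences, the corresponding statement holds in every theory. This was proved by Kruckman and Ramsey \cite[\S2.3]{KrR24}, using an idea of Hanson.
\end{remark}

Our proof does not settle either part of \cite[Question 4.2]{KKL}. It uses NSOP$_1$ in the last step, so it does not decide whether Kim-forking has existence in all theories. It uses extension in Lemma \ref{layer}, so it does not apply to sequences that are independent only in the sense of dividing.

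\end{document}
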